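\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Particle approximation of the Hughes model in several dimensions]{Deterministic particle approximation of the Hughes model with nonlocal cost in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

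\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove a many-particle limit for Hughes' model of pedestrian flow in any space dimension, with the exact eikonal equation and a running cost that depends on a spatial average of the density. The direction field is discontinuous across turning surfaces, which are part of the unknown and may sweep through the crowd. The $N$ particles have equal masses and solve a deterministic system of ordinary differential equations. Their initial positions are sampled from an arbitrary measurable density with values in $[0,1]$. We show that the particle density approaches the set of entropy solutions in $L^1$, in probability, and that this set is not empty. No smallness, symmetry or bounded variation is assumed, and all the length scales of the scheme can be taken close to $N^{-1/(d+1)}$. The proof combines a dissipation estimate drawn from the Liouville equation with a rigidity theorem for measure-valued solutions across moving turning surfaces.
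\end{abstract}

\maketitle

\section{Introduction}

Hughes \cite{Hughes} described a crowd leaving a room by a conservation law for its density $\rho$, coupled with an eikonal equation for a potential $\phi$:
\begin{equation}\label{eq:hughes}
\rho_t-\dv\Big(\rho\,v(\rho)\frac{\nabla\phi}{|\nabla\phi|}\Big)=0,\qquad |\nabla\phi|=c(\rho).
\end{equation}
Each pedestrian walks at speed $v(\rho)$ along a path that minimizes the running cost $c$ accumulated on the way to an exit. The points from which two such paths start form \emph{turning surfaces}, across which the flux is discontinuous. These surfaces move as the crowd moves, and a pedestrian who is overtaken by one of them changes direction.

Di Francesco, Fagioli, Rosini and Russo \cite{DFRR} proposed to derive \eqref{eq:hughes} from a system of particles. In one dimension they proved that a follow-the-leader scheme converges for symmetric data and for small $BV$ data. In both cases the turning point stays in a vacuum region. They left open the justification of the limit when pedestrians change direction, and the extension to several dimensions. We treat these two questions together, for the version of the model in which the cost is evaluated on a perceived, that is averaged, density.

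Let $d\ge1$ and $\T=\R^d/\mathbb Z^d$. The room is an open set $\Omega\subset\T$ with smooth nonempty boundary. For a measure $\mu\geq0$ on $\T$ define the cost
\[
\kappa[\mu](x)\doteq c\Big(x,\int_\T\eta(x,y)\d\mu(y)\Big).
\]
With $f(r)\doteq r\,v(r)$, the problem is
\begin{subequations}\label{eq:model}
\begin{align}
&\rho_t+\dv\big(f(\rho)\,b\big)=0\ \text{ in }(0,T)\times\T, &&\rho(0)=\bar\rho,\\
&|\nabla\phi|=\kappa[\rho(t)]\ \text{ in }\Omega, &&\phi=0\ \text{ on }\partial\Omega,\label{eq:eik}\\
&b=-\nabla\phi/|\nabla\phi|\ \text{ in }\Omega, && b=b_e\ \text{ in }\T\setminus\Omega.\label{eq:b}
\end{align}
\end{subequations}
Here $\phi$ is the viscosity solution of \eqref{eq:eik}, namely the distance to $\partial\Omega$ in the metric $\kappa^2|\mathrm dx|^2$. As in \cite{DFRR}, the exits are open ends and no boundary condition is put on $\rho$. Those who have left the room follow a given smooth field $b_e$, equal to the outer unit normal on $\partial\Omega$. The torus only serves as a container for the room. Our assumptions are the following.
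\begin{itemize}
\item[(V)] $v\in C^1([0,1])$, $v\ge0$, $v(1)=0$, and $f$ is concave on $[0,1]$. We set $v=f=0$ on $(1,\infty)$.
\item[(C)] $c\colon\T\times[0,\infty)\to[1,\infty)$ and $\eta\colon\T\times\T\to[0,\infty)$ are $C^\infty$.
\item[(I)] $\bar\rho\colon\T\to[0,1]$ is measurable, and $M\doteq\int\bar\rho>0$.
\end{itemize}

\begin{example}
Let $v(r)=1-r$ and $\sup_x\int\eta(x,y)\d y<1$. Solutions of \eqref{eq:model} then involve the values of $c$ only on a compact subset of $[0,1)$. Hughes' cost $c=1/v$ is therefore covered, after a modification outside that set. The dependence of $c$ on $x$ can represent obstacles as regions of high cost, and doors as gaps between them. The choice $c\equiv1$ gives the panic model of \cite{DFRR}.
\end{example}

We refer to \cite{survey} for a survey of the theory. In one dimension, entropy solutions were defined in \cite{EGR} and first constructed in \cite{AGR}, without changes of direction. For affine costs, Andreianov, Rosini and Stivaletta \cite{ARS} proved convergence of a follow-the-leader scheme for large data, and \cite{AG} gave a second existence proof. Storbugt \cite{Storbugt} obtained weak solutions for more general costs from follow-the-leader approximations. These are the closest earlier results on particles. Like the underlying theory for conservation laws \cite{DR,DF}, they depend on the ordering of particles on a line. The models of \cite{DMPW,CGL} have no turning surfaces, because the eikonal equation is regularized or the direction field is smooth by construction. The stability theorem of \cite{MRS} holds in any dimension, but requires a flux that is Lipschitz in $x$. Entropy solutions in several dimensions have been derived from stochastic lattice gases \cite{Rez}.

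We now describe the scheme. Fix a radial function $\omega\in C_c^\infty(B_1)$ with $\omega\ge0$ and $\int\omega=1$, and put $\omega_a(x)=a^{-d}\omega(x/a)$. Define the screened Coulomb kernel
\[
K_\eps(z)\doteq\frac{z}{|\mathbb S^{d-1}|\,|z|^d}\int_{|y|>|z|}\omega_\eps(y)\d y,
\qquad\text{so that}\qquad \dv K_\eps=\delta_0-\omega_\eps .
\]
Given positions $x_1,\dots,x_N\in\T$ and $m\doteq M/N$, let
\[
\mu\doteq m\sum_{i=1}^N\delta_{x_i},\qquad R\doteq\omega_\delta*\mu,\qquad W\doteq\omega_\eps*R .
\]
Let $b^N$ be the field \eqref{eq:b} computed from the cost $\kappa^N\doteq\kappa[\mu]$, and let $b_\ell\doteq\omega_\ell*b^N$. The particles move according to
\begin{equation}\label{eq:ode}
\dot x_i=(\omega_\delta*U)(x_i),\qquad U\doteq v(W)\,b_\ell+\frac{\nu}{\eps^2}\,K_\eps*R .
\end{equation}
The first term of $U$ is Hughes' rule. The second is a sum of pair repulsions of range about $\eps$, with the inverse distance law that is used for planar crowds in \cite{CPT}. It acts as a viscosity of order $\nu$ and takes the place of the upwinding of the follow-the-leader scheme. The parameters depend on $N$, and we assume that
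\begin{itemize}
\item[(S)] $\ell\to0$, $\ \nu/\ell\to0$, $\ \eps/\nu\to0$, $\ \delta/\eps\to0$, and $N\delta^d\eps^2\ge\nu$.
\end{itemize}
For instance, one may take $\delta=N^{-1/(d+1)}$ and let $\eps,\nu,\ell$ be $\delta$ times the second, third and fourth power of $\log N$. The interaction is thus moderate in the sense of \cite{Oel}.

We recall in Lemma~\ref{lem:eik} that $b(t,\cdot)$ is in $BV$ and that its divergence is bounded from below. Hence $\dv b$ is a measure on $[0,T]\times\T$. We write $\dv^a b$ for the density of its absolutely continuous part and $\dv^s b\ge0$ for its singular part. Set $Q(r,k)\doteq\sgn(r-k)\,(f(r)-f(k))$, with $\sgn0=0$.

\begin{definition}\label{def}
A measurable function $\rho\colon[0,T]\times\T\to[0,1]$, weakly continuous in time and with $\rho(0)=\bar\rho$, is an \emph{entropy solution} of \eqref{eq:model} if, with $b$ given by \eqref{eq:eik}--\eqref{eq:b},
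\begin{multline}\label{eq:entropy}
\iint\Big[|\rho-k|\varphi_t+Q(\rho,k)\,b\cdot\nabla\varphi-\sgn(\rho-k)f(k)\,\varphi\dv^a b\Big]\d x\d t\\
+\int|\bar\rho-k|\,\varphi(0,x)\d x+f(k)\iint\varphi\d(\dv^s b)\ \ge\ 0
\end{multline}
for all $k\in[0,1]$ and all nonnegative $\varphi\in C^1_c([0,T)\times\T)$.
\end{definition}

The choices $k=0$ and $k=1$ give the conservation law. In one dimension the last term is $2f(k)\int\varphi(t,\xi(t))\d t$, where $\xi$ is the turning curve, as in \cite{EGR,ARS}.

Our first result is deterministic. It reduces convergence to a bound on the \emph{dissipation}
\[
\mathcal D\doteq\frac{\nu}{\eps^2}\int_0^T\!\!\int_\T R\,(R-W)\d x\d t\ \geq 0 .
\]

\begin{theorem}\label{thm:det}
Assume \textup{(V), (C), (I), (S)}. Consider a sequence of solutions of \eqref{eq:ode}, with $N\to\infty$, such that $R(0)\to\bar\rho$ in $L^1(\T)$ and $\mathcal D$ is bounded. Then there is an entropy solution $\rho$ of \eqref{eq:model} such that, along a subsequence,
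\[
R\to\rho\ \text{ in }L^1((0,T)\times\T),\qquad b_\ell\to b\ \text{ in }C([0,T];L^1(\T)),
\]
and $\mu(t)\rightharpoonup\rho(t)$ uniformly in $t$. Two such limits with the same cost $\kappa[\rho]$ coincide.
\end{theorem}

The main result says that typical initial configurations behave in this way.

\begin{theorem}\label{thm:main}
Assume \textup{(V), (C), (I), (S)} and let $T>0$. The set $\mathcal S$ of entropy solutions of \eqref{eq:model} is not empty. If $x_1(0),\dots,x_N(0)$ are independent with law $\bar\rho/M$, then
\[
\inf_{\rho\in\mathcal S}\|R-\rho\|_{L^1((0,T)\times\T)}\longrightarrow0\qquad\text{in probability as }N\to\infty.
\]
If $c$ does not depend on the density, $\mathcal S$ has exactly one element.
\end{theorem}

There are two difficulties. First, the particles satisfy no maximum principle and no $BV$ estimate. We obtain the bound on $\mathcal D$ from the entropy of the $N$-particle law, in the spirit of the entropy production method of \cite{GPV}. This one bound yields all the entropy inequalities, through a commutator estimate of DiPerna--Lions type \cite{DL} and an average over scales borrowed from Bresch and Jabin \cite{BJ}.

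Second, the flux $f(\rho)b$ has no component orthogonal to $b$, so its nonlinearity does not prevent the formation of thin lanes. We must show that a turning surface creates no such oscillations when it sweeps through the crowd. We use measure-valued solutions \cite{DiPerna}, adapted entropies in the sense of Audusse and Perthame \cite{AP}, and weak traces as used by Bachmann and Vovelle \cite{BV} at a fixed interface. The decisive step is an inequality between the traces on the two sides, Lemma~\ref{lem:jump}. The remaining singularities of $\phi$ are discarded by bounding the defect by $|D_xb|$, as in \cite{Ambrosio}.

All proofs are in Section~\ref{sec:res}. Subsection~\ref{sec:eik} collects the facts on the eikonal equation. Subsections~\ref{sec:part} and \ref{sec:kin} contain the estimates on the particles, and subsections~\ref{sec:mv} and \ref{sec:red} the study of their limit. The two theorems are proved in subsections~\ref{sec:p1} and \ref{sec:p2}.

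\section{Analytical results}\label{sec:res}

Functions and measures on $\T$ are identified with periodic ones on $\R^d$, and $\|\cdot\|$ is the norm of $L^2(\T)$. Constants $C$ do not depend on $N$. We take $N$ so large that $\delta<\eps\le\nu\le\ell\le1/4$.

\subsection{The eikonal equation}\label{sec:eik}

The costs $\kappa[\mu]$, with $\mu$ of mass $M$, form a set $\mathcal K$ that is bounded in every $C^n(\T)$. For a given cost, write $\phi[\kappa]$ and $b[\kappa]$ for the potential and the field. Call $x\in\Omega$ \emph{focal} if it is a focal point of $\partial\Omega$ along some shortest path from $x$ to $\partial\Omega$. A non-focal point is \emph{simple} or \emph{double} if it has exactly one or exactly two shortest paths. All other points of $\Omega$ are \emph{exceptional}.

We use two known facts on the distance to a smooth compact hypersurface in a smooth compact Riemannian manifold. Away from the hypersurface it is locally semiconcave, with constants controlled by the $C^2$ norm and the ellipticity of the metric \cite{CS,MM}. The set of focal points, in the above sense, is $\Hd$-negligible \cite[Section 4]{MM}.

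\begin{lemma}\label{lem:eik}
\begin{enumerate}
\item[(i)] Uniformly for $\kappa,\kappa'\in\mathcal K$, the field $b[\kappa]$ is bounded in $L^\infty\cap BV$, $\dv b[\kappa]\ge-C_0$, and
\[
\|\omega_\ell*(b[\kappa]-b[\kappa'])\|_\infty\le C\ell^{-1}\|\kappa-\kappa'\|_\infty .
\]
The map $\kappa\mapsto b[\kappa]$ is continuous on $\mathcal K$ with values in $L^1(\T)$. On a fixed neighbourhood of $\T\setminus\Omega$, $b[\kappa]$ is uniformly Lipschitz and $\kappa\mapsto\dv b[\kappa]$ is continuous in $L^1$.
\item[(ii)] Fix $n$ large enough. Let $x_0$ be non-focal for $\kappa_0\in\mathcal K$. Then $x_0$ has a finite number $j_0$ of shortest paths. For $x$ near $x_0$ and $\kappa$ near $\kappa_0$ in $C^n$,
\[
\phi[\kappa]=\min_{1\le j\le j_0}\phi_j[\kappa],\qquad|\nabla\phi_j[\kappa]|=\kappa .
\]
The maps $\kappa\mapsto\phi_j[\kappa]$ are $C^1$ from $C^n$ to $C^3$, and the vectors $\nabla\phi_j[\kappa_0](x_0)$ are distinct.
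\item[(iii)] For each $\kappa\in\mathcal K$ the exceptional points form an $\Hd$-negligible set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\exp_\kappa(y,\tau)$ be the point reached at length $\tau$ by the geodesic that leaves $y\in\partial\Omega$ along the inner normal. It depends smoothly on $(y,\tau)$ and, with a finite loss of derivatives, on $\kappa$.

(i) The map $\exp_\kappa$ is a diffeomorphism from $\partial\Omega\times[0,\tau_0]$ onto a collar, with $\tau_0$ independent of $\kappa$. There $\phi$ is smooth and depends continuously on $\kappa$, and $b$ matches $b_e$ on $\partial\Omega$. This gives the last assertion. Together with semiconcavity it gives $D^2\phi\le C$ in $\Omega$. Since $b=-\nabla\phi/\kappa$ in $\Omega$, the bounds on $b$ and $\dv b$ follow. Shortest paths have bounded length, so $\|\phi[\kappa]-\phi[\kappa']\|_\infty\le C\|\kappa-\kappa'\|_\infty$. This and the $BV$ bound give continuity in $L^1$. The bound on the convolution follows by an integration by parts, because $\phi[\kappa]-\phi[\kappa']$ vanishes on $\partial\Omega$.

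(ii) The parameters $(y,\tau)$ of the shortest paths from $x_0$ form a compact set at whose points $\exp_{\kappa_0}$ is a local diffeomorphism. Hence they are finitely many. Let $\phi_j[\kappa]$ be the $\tau$-component of the $j$-th local inverse of $\exp_\kappa$. It is the length of a path to $\partial\Omega$, so $\phi\le\phi_j$. By compactness, for $(x,\kappa)$ near $(x_0,\kappa_0)$ every shortest path has parameters close to one of those of $x_0$. Hence $\phi=\min_j\phi_j$. The gradient of $\phi_j$ is the momentum of the $j$-th geodesic, and distinct geodesics through $x_0$ have distinct momenta.

(iii) Three distinct points of a sphere are not collinear. Thus near a non-focal point the sets $\{\phi_i=\phi_j=\phi_l\}$, with distinct indices, have codimension two. The focal points are negligible by the result quoted above.
\end{proof}

In particular the field in \eqref{eq:ode} satisfies $\|b_\ell\|_\infty+\|\nabla b_\ell\|_{L^1}\le C$ and $\|\nabla b_\ell\|_\infty\leq C/\ell$. Hence $\|\nabla b_\ell\|\le C\ell^{-1/2}$.

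\subsection{Particle approximation}\label{sec:part}

Write $U=U_c+U_r$, with $U_c\doteq v(W)b_\ell$ and $U_r\doteq\nu\eps^{-2}K_\eps*R$, and put $u\doteq\omega_\delta*U$. In terms of the Fourier coefficients $\hat R(p)$, $p\in2\pi\mathbb Z^d$, define
\[
[R]^2\doteq\sum_p\min\{\eps^2|p|^2,1\}\,|\hat R(p)|^2,\qquad \Xi\doteq[R]+\eps\,\ell^{-1/2}.
\]
The quantity $1-\hat\omega(p)$ is comparable to $\min\{|p|^2,1\}$, and $|\hat K_\eps(p)|=(1-\hat\omega(\eps p))/|p|$. Plancherel's theorem therefore gives
\begin{gather}
C^{-1}[R]^2\le\int R\,(R-W)\le C[R]^2,\qquad \|R-W\|+\eps\|\nabla W\|\le C[R],\label{eq:F1}\\
\|R(\cdot+z)-R\|\le2\big(1+|z|/\eps\big)[R],\label{eq:F2}\\
\|U_r\|\le C\frac\nu\eps[R],\qquad\|\nabla U_c\|\le\frac C\eps\,\Xi,\qquad\|\nabla U\|\le C\frac{\nu}{\eps^2}\,\Xi .\label{eq:F3}
\end{gather}

\begin{proposition}\label{prop:diss}
System \eqref{eq:ode} has a unique global solution for every initial configuration. If the initial positions are independent with law $\bar\rho/M$, then $\mathbb E\,\mathcal D\le C$.
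\end{proposition}

\begin{proof}
Moving one particle by $z$ changes $R$ by at most $Cm|z|/\delta$ in $L^1$. It changes $W$ by at most $Cm|z|\eps^{-d-1}$ and $b_\ell$ by at most $Cm|z|/\ell$ in $L^\infty$. Since $\|\omega_\delta*K_\eps\|_\infty\le C\delta^{1-d}$, the function $u$ changes uniformly by at most
\[
C\,\frac{m\,\nu}{\eps^2\delta^d}\,|z|\le C|z| ,
\]
where we used (S). So the vector field $\mathcal V$ of \eqref{eq:ode} is Lipschitz on $\T^N$. Moreover, its divergence differs from $\sum_i(\dv u)(x_i)$ by at most $CN$. As $\int\dv u\d\mu=\int R\dv U$, we obtain
\begin{equation}\label{eq:divV}
\Big|\frac1N\dv\mathcal V-\frac1M\int R\dv U\Big|\le C\qquad\text{a.e.\ in }\T^N .
\end{equation}

Let $p_t$ be the density of the law of the configuration at time $t$. Liouville's formula gives
\[
\mathbb E\int_0^T\dv\mathcal V\d t=\int p_0\log p_0-\int p_T\log p_T\le N\log(1/M),
\]
because $p_0\le M^{-N}$ and $\int p_T\log p_T\ge0$ by Jensen's inequality. By \eqref{eq:divV}, $\mathbb E\int_0^T\!\int R\dv U\le C$.

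It remains to bound $\int R\dv U$ from below. We have $\int R\dv U_r=\nu\eps^{-2}\int R(R-W)$. The function $\Upsilon(r)\doteq\int_0^rv$ is bounded, and
\[
\int R\dv U_c=\int\Upsilon(W)\dv b_\ell+\int(R-W)\dv U_c\ge-C-\frac C\eps\,\Xi^2\ge-C-\frac C\eps[R]^2 .
\]
Since $\eps/\nu\to0$, the last term is absorbed by half of $\int R\dv U_r$, thanks to \eqref{eq:F1}.
\end{proof}

\subsection{Approximate entropy inequalities}\label{sec:kin}

In this subsection and the next one we consider a sequence as in Theorem~\ref{thm:det}. Constants may depend on the bound for $\mathcal D$. By \eqref{eq:F1} and $\nu\le\ell$,
\begin{equation}\label{eq:Xi}
\int_0^T\Xi^2\d t\le C\,\frac{\eps^2}{\nu}.
\end{equation}

Let $\zeta$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|x|^2})$. For $h\in[\delta,\eps]$ let $\zeta_h(x)=h^{-d}\zeta(x/h)$. Since $|\nabla\zeta_h|\le\zeta_h/h$, the convolution of $\zeta_h$ with any nonnegative measure changes by a factor at most $e^{|z|/h}$ under a translation by $z$. In particular $Z\doteq\zeta_h*\omega_\delta$ lies between $\zeta_h/e$ and $e\,\zeta_h$. Put
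\[
\varrho\doteq Z*\mu=\zeta_h*R>0,\qquad w\doteq Z*U,\qquad E\doteq Z*(u\mu)-\varrho\,w .
\]
From $\mu_t+\dv(u\mu)=0$ we get
\begin{equation}\label{eq:varrho}
\varrho_t+\dv(\varrho\,w+E)=0 .
\end{equation}
The function $\varrho$ satisfies the bound \eqref{eq:F2}, and $\|R-\varrho\|+h\|\nabla\varrho\|\le C[R]$.

\begin{lemma}\label{lem:comm}
For every bounded measurable function $a\ge0$ on $\T$,
\begin{multline*}
\int a\,|E|\le Ch\|\nabla U\|\big(\|a\varrho\|+\|a\|_\infty\,h\|\nabla\varrho\|\big)\\
+C\|U-\zeta_h*U\|\big(\|a\varrho\|+\|a\|_\infty\,\Xi\big).
\end{multline*}
\end{lemma}

\begin{proof}
Write $E=E_1+E_2$, where
\[
E_1=Z*\big((u-w)\mu\big),\qquad E_2(x)=\int Z(x-y)\big(w(y)-w(x)\big)\d\mu(y).
\]
Let $n_1=|U-\zeta_h*U|$, so that $|u-w|\le\omega_\delta*n_1$. If $|y-y'|\le\delta$, then $(Z*a)(y)\le e^2(\zeta_h*a)(y')$. Therefore
\[
\int a|E_1|\le e^2\!\int(\zeta_h*a)\,n_1R=e^2\!\iint\zeta_h(z)\,a(x)\,n_1(x+z)\,R(x+z)\d x\d z .
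\]
We have $R(x+z)\le\varrho(x)+|R(x+z)-\varrho(x)|$ and $\|R(\cdot+z)-\varrho\|\le C(1+|z|/h)\,\Xi$. The Cauchy--Schwarz inequality in $x$ gives the second term of the claim.

Next let $n_2=Z*|\nabla U|\ge|\nabla w|$ and
\[
\Gamma(x,z)=\zeta_h(z)\,(h+|z|)\int_0^1n_2(x+\tau z)\d\tau .
\]
Then $|E_2(x)|\le C\int\Gamma(x,y-x)\d\mu(y)$. The function $\Gamma$ changes by a bounded factor when $z$ moves by at most $h$, and $h^{-d}\mu(B_h(y))\le C\varrho(y)$. Averaging over balls of radius $h$, we find
\[
|E_2(x)|\le C\int\Gamma(x,z)\,\varrho(x+z)\d z .
\]
Now use $\varrho(x+z)\le\varrho(x)+|\varrho(x+z)-\varrho(x)|$, together with $\|\varrho(\cdot+z)-\varrho\|\le|z|\,\|\nabla\varrho\|$ and $\|n_2\|\le\|\nabla U\|$. This gives the first term.
\end{proof}

We now choose $h$. Set
\[
\Delta_h\doteq h\|\nabla\varrho\|+\frac{\eps^2}{\nu h}\,\|U-\zeta_h*U\| .
\]
Since $\hat\zeta$ decays rapidly and $|1-\hat\zeta(p)|\le C\min\{|p|^2,1\}$,
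\[
\int_0^\eps|hp|^2|\hat\zeta(hp)|^2\frac{\mathrm dh}{h}\le C\min\{\eps^2|p|^2,1\},\qquad
\int_0^\infty\frac{|1-\hat\zeta(hp)|^2}{h^2}\frac{\mathrm dh}{h}\le C|p|^2 .
\]
With \eqref{eq:F3}, this shows that $\int_\delta^\eps\Delta_h^2\d h/h\le C\,\Xi^2$. By \eqref{eq:Xi} we can fix $h\in[\delta,\eps]$, independent of time, such that
\begin{equation}\label{eq:h}
\int_0^T\Delta_h^2\d t\le\frac{C}{\log(\eps/\delta)}\,\frac{\eps^2}{\nu}.
\end{equation}

Call a continuous function $\psi(t,x,k)$, $k\geq0$, \emph{admissible} if it is Lipschitz in $t$ and $C^1$ in $x$, takes values in $[0,1]$, vanishes for $k\ge2$, and $g\doteq\sup_k|\nabla_x\psi|$ satisfies $g\le1/\ell$ and $\int g\d x\le1$ at all times. Then $\|g\|\le\ell^{-1/2}$. Put $q(r,k)\doteq\mathbf 1_{r<k}\,(f(k)-f(r))$.

\begin{proposition}\label{prop:kin}
There are functions $e_N\geq0$, with $e_N\to0$ in $L^1(0,T)$, such that for every admissible $\psi$ and a.e.\ $t$
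\begin{multline}\label{eq:kin}
\frac{\mathrm d}{\mathrm dt}\iint(k-\varrho)^+\psi\d k\d x\le e_N(t)\\
+\iint\Big[(k-\varrho)^+\psi_t+q(\varrho,k)\,b_\ell\cdot\nabla\psi+\mathbf 1_{\varrho<k}f(k)\,\psi\dv b_\ell\Big]\d k\d x .
\end{multline}
\end{proposition}

\begin{proof}
Let $B(t,x,r)=\int_0^2(k-r)^+\psi\d k$ and $P=r\,\partial_rB-B$. Then $\partial_r^2B=\psi$ and $\partial_rP=r\psi\in[0,2]$. The partial gradients $\nabla_xB$, $\nabla_x\partial_rB$ and $\nabla_xP$ are bounded by $2g\,\mathbf 1_{r\le2}$. Hence the function $P_\varrho(x)\doteq P(t,x,\varrho(t,x))$ satisfies
\begin{equation}\label{eq:P}
\|P_\varrho(\cdot+z)-P_\varrho\|\le C(1+|z|/\eps)\,\Xi .
\end{equation}
Equation \eqref{eq:varrho} and the identity $\varrho\,\nabla[\partial_rB(t,x,\varrho)]=\nabla P_\varrho+\nabla_xB$ give
\begin{equation}\label{eq:B}
\frac{\mathrm d}{\mathrm dt}\int B=\int\partial_tB+\int\big(w\cdot\nabla_xB-P_\varrho\dv w\big)+\int E\cdot\big(\nabla_x\partial_rB+\psi\nabla\varrho\big),
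\end{equation}
where $B$, $\psi$ and their derivatives are evaluated at $\varrho$. We show that all errors are bounded by
\[
e_N\doteq C\Big(\frac{\nu}{\eps^2}\,\Xi\,\Delta_h+\frac{\nu}{\eps\sqrt\ell}\,\Xi+\frac{\Xi^2}{\eps}\Big).
\]
This suffices, since by \eqref{eq:Xi} and \eqref{eq:h}
\[
\|e_N\|_{L^1}\le C\big((\log(\eps/\delta))^{-1/2}+(\nu/\ell)^{1/2}+\eps/\nu\big).
\]

\emph{The commutator.} We have $\psi\le2/\varrho$. Lemma~\ref{lem:comm} with $a=|\nabla\varrho|/\varrho\le1/h$ yields $\int\psi|\nabla\varrho||E|\le C\nu\eps^{-2}\Xi\Delta_h$. The same lemma with $a=g\mathbf 1_{\varrho\le2}$ yields
\[
\int|E|\,|\nabla_x\partial_rB|\le C\eps\|\nabla U\|\big(\ell^{-1/2}+\Xi/\ell\big)\le e_N .
\]

\emph{The repulsion.} Let $w_r=Z*U_r$. By \eqref{eq:F3}, $|\int w_r\cdot\nabla_xB|\le C\nu\eps^{-1}\ell^{-1/2}\Xi$. Next, $\dv w_r=\nu\eps^{-2}(\varrho'-\omega_\eps*\varrho')$ with $\varrho'=\omega_\delta*\varrho$, and $\|\varrho'-\varrho\|\le\Delta_h$. By \eqref{eq:P}, replacing $\varrho'$ with $\varrho$ in $\int P_\varrho\dv w_r$ costs at most $C\nu\eps^{-2}\Xi\Delta_h$. Finally, since $P$ is nondecreasing in $r$,
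\begin{align*}
-\int P_\varrho\,(\varrho-\omega_\eps*\varrho)
&=-\frac12\iint\omega_\eps(x-y)\big(P_\varrho(x)-P_\varrho(y)\big)\big(\varrho(x)-\varrho(y)\big)\\
&\le\frac12\iint\omega_\eps(x-y)\,\big|P(t,x,\varrho(y))-P_\varrho(y)\big|\,|\varrho(x)-\varrho(y)| ,
\end{align*}
which is at most $C\eps\|g\|\,\Xi$. So $w_r$ contributes at most $e_N$ to \eqref{eq:B}.

\emph{The transport.} Let $w_c=Z*U_c$. By \eqref{eq:F1}, \eqref{eq:F3} and \eqref{eq:P}, the norms
\[
\|w_c-U_c\|,\qquad\|\varrho-W\|,\qquad\|Z*P_\varrho-P(t,\cdot,W)\|
\]
are at most $C\Xi$. The norms $\|g\|$, $\|\dv U_c\|$ and $\|\dv b_\ell\|$ are at most $C\Xi/\eps$. Up to an error $C\Xi^2/\eps$, the contribution of $w_c$ to \eqref{eq:B} is therefore
\begin{multline*}
\int\big(U_c\cdot\nabla_xB(t,x,W)-P(t,x,W)\dv U_c\big)=\int f(W)\,b_\ell\cdot\nabla\big[\partial_rB(t,x,W)\big]\\
=\iint\big[q(W,k)\,b_\ell\cdot\nabla\psi+\mathbf 1_{W<k}f(k)\,\psi\dv b_\ell\big]\d k\d x .
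\end{multline*}
For the last equality, integrate $b_\ell\cdot\nabla\big[\int_W^2f\psi\d k\big]$ by parts. Replacing $W$ with $\varrho$ in the result costs another $C\Xi^2/\eps$.
\end{proof}

\subsection{The measure-valued limit}\label{sec:mv}

Passing to a subsequence, let $\pi_{t,x}$ be the Young measure on $[0,1]$ generated by $\min\{\varrho,1\}$. We write $\av{\cdot}$ for the integral in the variable $r$ against $\pi_{t,x}$, and put $\rho\doteq\av r$.

\begin{lemma}\label{lem:limit}
Along a further subsequence, $\sup_t\|(\varrho-1)^+\|_{L^1}\to0$ and $\mu(t)\rightharpoonup\rho(t)$ uniformly in $t$. With $\kappa\doteq\kappa[\rho]$ and $b\doteq b[\kappa]$, we have $b_\ell\to b$ in $C([0,T];L^1)$ and
\begin{equation}\label{eq:cons}
\rho_t+\dv(\av f\,b)=0,\qquad\rho(0)=\bar\rho .
\end{equation}
For every $n$, $\kappa$ is Lipschitz from $[0,T]$ to $C^n$, and $\kappa^N\to\kappa$ in $W^{1,1}(0,T;C^n)$.
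\end{lemma}

\begin{proof}
Note that $\varrho(0)\to\bar\rho$ in $L^1$. Take in \eqref{eq:kin} a function $\psi=\psi(k)$ supported in $[1,1+a]$, with $0<a<1$. Only $e_N$ remains on the right. Since $\int\varrho=M$, it follows that
\[
\sup_t\iint(\varrho(t)-k)^+\psi\le\iint(\varrho(0)-k)^+\psi+o(1)=o(1).
\]
As $a$ is arbitrary, the first claim follows.

Splitting the Fourier series at $|p|=L\geq1$ gives $\|R\|^2\le CL^d+C[R]^2(1+(\eps L)^{-2})$. By \eqref{eq:Xi}, $\limsup\nu\int_0^T\|R\|^2\le CL^{-2}$, so this quantity tends to zero. Also $\int_0^T\|U_r\|^2\le C\nu$ by \eqref{eq:F3}. Hence $RU_r\to0$ in $L^1((0,T)\times\T)$. Moreover $|Rv(W)-f(\varrho)|\le C(|R-W|+|W-\varrho|)$. For a $C^1$ vector field $Y$ we have $\int Y\cdot u\d\mu=\int\omega_\delta*(Y\mu)\cdot U$ and $|\omega_\delta*(Y\mu)-YR|\le\delta\|\nabla Y\|_\infty R$. Altogether,
\begin{equation}\label{eq:flux}
\Big|\int Y\cdot u\d\mu-\int Y\cdot f(\varrho)\,b_\ell\d x\Big|\le\|Y\|_{C^1}\,e_N'(t),\qquad e_N'\to0\ \text{ in }L^1(0,T).
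\end{equation}
The curves $t\mapsto\mu(t)$ are thus weakly equicontinuous, and a subsequence converges uniformly. The limit is $\rho$, and $0\le\rho(t)\le1$ for every $t$. Then $\kappa^N\to\kappa$ in $C([0,T];C^n)$, and Lemma~\ref{lem:eik}(i) gives the convergence of $b_\ell$. Now \eqref{eq:cons} follows from \eqref{eq:flux}, and it shows that $\kappa$ is Lipschitz in time.

Take next $\psi=\varphi(x)\psi_1(k)$ in \eqref{eq:kin}, with smooth nonnegative factors and $\psi_1$ supported in $(0,1)$. Put $G(r)=\int(k-r)^+\psi_1\d k$. The function $t\mapsto\int G(\varrho)\varphi\d x$ is bounded, and its derivative is at most $C(1+e_N)$. It is therefore bounded in $BV(0,T)$, and it converges strongly in $L^1(0,T)$. Linear combinations of such functions $G$ approximate $f$ uniformly on $[0,\infty)$. Hence
\[
\int f(\varrho)\,\varphi\d x\to\int\av f\,\varphi\d x\qquad\text{in }L^1(0,T).
\]
By density this holds for every $\varphi\in C([0,T];L^1)$, in particular for $\varphi=Y\cdot b$. By \eqref{eq:flux}, $\int Y\cdot u\d\mu$ converges in $L^1(0,T)$ for each $Y\in C^1$. Since
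\[
\partial_t\int\eta(x,y)\d\mu(y)=\int\nabla_y\eta(x,y)\cdot u(y)\d\mu(y),
\]
an expansion of $\eta$ in a Fourier series in $y$ gives $\partial_t\kappa^N\to\partial_t\kappa$ in $L^1(0,T;C^n)$.
\end{proof}

We now describe a turning surface. Let $x_0$ be a double point for $\kappa(t_0)$. By Lemma~\ref{lem:eik}(ii), $\phi=\min\{\phi_1,\phi_2\}$ in a neighbourhood of $(t_0,x_0)$, where $\Phi\doteq\phi_1-\phi_2$ is Lipschitz in $t$ with values in $C^3$ and $\nabla\Phi\ne0$. We call such a neighbourhood a \emph{chart}. In it we set
\[
\Sigma(t)\doteq\{\Phi(t,\cdot)=0\},\qquad \mathbf n\doteq\frac{\nabla\Phi}{|\nabla\Phi|},\qquad s\doteq-\frac{\Phi_t}{|\nabla\Phi|},\qquad\gamma\doteq\frac{|\nabla\Phi|}{2\kappa}>0 .
\]
The field $b$ equals $b^+=-\nabla\phi_2/\kappa$ where $\Phi>0$, and $b^-=-\nabla\phi_1/\kappa$ where $\Phi<0$. Since $|\nabla\phi_1|=|\nabla\phi_2|=\kappa$, we have $b^\pm\cdot\mathbf n=\pm\gamma$. The fluxes through the moving surface on its two sides are thus
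\begin{equation}\label{eq:Fpm}
F^\pm(r)\doteq\pm\gamma f(r)-s\,r .
\end{equation}
For large $N$ the same description holds for $\kappa^N$ in the same chart. By Lemma~\ref{lem:limit}, $\Phi^N\to\Phi$ in $W^{1,1}_t(C^3_x)$. In particular $\gamma^N\to\gamma$ uniformly and $s^N\to s$ in $L^1_t(C_x)$.

Given constants $s_0,\gamma_0>0$ and a nonnegative $H\in C_c^\infty((-s_0,0))$, define for $|\theta|\le1$ and $k\ge0$
\[
F_0(\theta,k)\doteq\gamma_0\,\theta f(k)-s_0k,\qquad\psi_0(\theta,k)\doteq-H(F_0)\,\partial_kF_0 .
\]
On $[0,1]$ the function $F_0(\theta,\cdot)$ is concave or convex, and it goes from $0$ to $-s_0$. Hence $\partial_kF_0<0$ wherever $-s_0<F_0<0$, and each level in $(-s_0,0)$ is crossed exactly once. It follows that $\psi_0\ge0$, with support in $0<k<1$.

\begin{proposition}\label{prop:mv}
The Young measure has the following properties.
\begin{enumerate}
\item[(M1)] Inequality \eqref{eq:entropy} holds with $|\rho-k|$, $Q(\rho,k)$ and $\sgn(\rho-k)$ replaced by $\av{|r-k|}$, $\av{Q(r,k)}$ and $\av{\sgn(r-k)}$.
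\item[(M2)] In every chart, with either labelling of $\phi_1,\phi_2$, for all $s_0,\gamma_0,H$ as above and every Lipschitz $\varphi\ge0$ with compact support in the chart,
\begin{multline*}
\iiint\av{(k-r)^+\varphi_t+q(r,k)\,b\cdot\nabla\varphi}\,\psi_0(\sgn\Phi,k)\d k\d x\d t\\
\ge-C\iint\varphi\d x\d t-C\int\!\!\int_{\Sigma(t)}\varphi\,\big(|s-s_0|+|\gamma-\gamma_0|\big)\d\Hd\d t .
\end{multline*}
For fixed $H$, the constant $C$ is locally uniform in $(s_0,\gamma_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(M1) By Lemma~\ref{lem:eik}, each $(t,x)$ such that $x\notin\Omega$, or $x$ is simple for $\kappa(t)$, has a neighbourhood in which $b$ is Lipschitz in $x$ and $\dv b_\ell\to\dv b$ in $L^1$. Let $O$ be the union of these neighbourhoods. Its complement has Lebesgue measure zero and carries $\dv^sb$.

Take a multiple of $\psi=\varphi(t,x)\psi_1(k)$ in \eqref{eq:kin}, with $\psi_1\geq0$ supported in $(0,1)$. Only the last term needs care. Put $G_1(r)=\int_r^\infty f\psi_1\d k$, so that $0\le G_1\le G_1(0)$. Since $\dv b_\ell+C_0\ge0$, for $\beta\in C_c(O;[0,1])$ we have
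\[
G_1(\varrho)\,(\dv b_\ell+C_0)\le\big(\beta\,G_1(\varrho)+(1-\beta)\,G_1(0)\big)(\dv b_\ell+C_0).
\]
Let $N\to\infty$ and then $\beta\uparrow\mathbf 1_O$. The limit of $G_1(\varrho)\dv b_\ell$ is seen to be at most $\av{G_1}\dv^ab+G_1(0)\dv^sb$. Concentrating $\psi_1$ symmetrically at $k\in(0,1)$, we obtain
\[
\partial_t\av{(k-r)^+}+\dv\big(\av{q(r,k)}\,b\big)\le f(k)\Big(\frac{1-\av{\sgn(r-k)}}2\,\dv^ab+\dv^sb\Big),
\]
with initial value $(k-\bar\rho)^+$. Multiply by $2$ and subtract the identity
\[
\partial_t(k-\rho)+\dv\big((f(k)-\av f)\,b\big)=f(k)\dv b ,
\]
which is \eqref{eq:cons}. This gives (M1) for $0<k<1$. For $k=0,1$ it is \eqref{eq:cons} itself.

(M2) By approximation we may assume that $\varphi$ is smooth. Let $\theta\doteq\omega_\ell*\sgn\Phi^N$, and let $\Lambda$ be the convolution of $\omega_\ell$ with $2\Hd$ restricted to $\Sigma^N(t)$. On the support of $\varphi$ we have $0\le\Lambda\le C/\ell$, $\int\Lambda\d x\le C$ and $|\nabla\theta|\le\Lambda$. The functions $b^{N,\pm}$, $\mathbf n^N$, $\gamma^N$ and $s^N$ are Lipschitz in $x$, so
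\[
\theta_t=-s^N\Lambda+O\big(\|\partial_t\kappa^N\|_{C^n}\big),\quad
b_\ell\cdot\nabla\theta=\gamma^N\theta\Lambda+O(1),\quad
\dv b_\ell=\gamma^N\Lambda+O(1).
\]
A fixed multiple of $\psi=\varphi\,\psi_0(\theta,k)$ is admissible, and we insert it in \eqref{eq:kin}. The terms in which $\varphi$ is differentiated converge to the left-hand side of (M2). The $O(\cdot)$ terms contribute at most $C\iint\varphi$ in the limit. What remains is the integral of $\varphi\Lambda$ times
\[
\int_\varrho^\infty\Big[\big(-s^N(k-\varrho)+\gamma^N\theta\,(f(k)-f(\varrho))\big)\,\partial_\theta\psi_0+\gamma^Nf(k)\,\psi_0\Big]\d k .
\]
If $(s^N,\gamma^N)$ is replaced by $(s_0,\gamma_0)$, this expression becomes
\[
\int_\varrho^\infty\Big[\big(F_0(\theta,k)-F_0(\theta,\varrho)\big)\,\partial_\theta\psi_0+\partial_\theta F_0\,\psi_0\Big]\d k=0 .
\]
The equality follows from $\partial_\theta\psi_0=-\partial_k(H(F_0)\,\partial_\theta F_0)$ and an integration by parts. The remaining term is therefore bounded by
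\[
C\iint\varphi\,\big(|s^N-s_0|+|\gamma^N-\gamma_0|\big)\,\Lambda\d x\d t .
\]
For each $t$, $\Lambda$ converges weakly to $2\Hd$ restricted to $\Sigma(t)$. The strong convergence of $s^N$ and $\gamma^N$ concludes the proof.
\end{proof}

\subsection{Reduction of the Young measure}\label{sec:red}

Write $\avv\cdot$ for the integral in $(r,\bar r)$ against $\pi_{t,x}\otimes\pi_{t,x}$. The function $\Theta\doteq\avv{|r-\bar r|}$ vanishes exactly where $\pi_{t,x}$ is a Dirac mass. We first compute how much $\Theta$ can enter through a boundary. Fix a probability density $\chi\in C_c^\infty((0,1))$ and let $\chi_\alpha(z)=\chi(z/\alpha)/\alpha$.

\begin{lemma}\label{lem:half}
Let $\mathcal U$ be an open box in the variables $(t,y)$, $y=(y',z)$, and let $\mathcal U^+=\mathcal U\cap\{z>0\}$. Let $a,a_0$ be bounded vector fields, Lipschitz in $y$ uniformly in $t$, with $\dv a_0=0$. Put $\mathcal A(r,k)\doteq Q(r,k)\,a+|r-k|\,a_0$. Suppose that a Young measure $\pi$ satisfies, for all $k\in[0,1]$,
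\begin{equation}\label{eq:loc}
\partial_t\av{|r-k|}+\dv\av{\mathcal A(r,k)}+\av{\sgn(r-k)}f(k)\dv a\le0\qquad\text{in }\mathcal U^+ .
\end{equation}
Let $\pi^+$ be the weak-$*$ limit of $\int\chi_\alpha(z)\,\pi_{t,y',z}\d z$ along some sequence $\alpha\to0$, and let $\av\cdot_+$, $\avv\cdot_+$ be the averages with respect to it. Then, for every Lipschitz $\varphi\ge0$ with compact support in $\mathcal U$,
\[
\int_{\mathcal U^+}\big(\Theta\,\varphi_t+\avv{\mathcal A}\cdot\nabla\varphi\big)+\int_{\{z=0\}}\avv{\mathcal A_d}_+\,\varphi\ \ge\ 0 .
\]
In particular $\Theta_t+\dv\avv{\mathcal A}\le0$ in $\mathcal U^+$.
\end{lemma}

\begin{proof}
Test \eqref{eq:loc} with $\varphi\int_0^z\chi_\alpha$ and let $\alpha\to0$ along the sequence. The weak form of \eqref{eq:loc} then holds for test functions that do not vanish at $z=0$, with the additional term $\int_{\{z=0\}}\av{\mathcal A_d(r,k)}_+\varphi$.

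We double the variables as in \cite{Kruzhkov}, with the test function
\[
\varphi(t,y)\,\vartheta_\tau(t-\bar t)\,\mathcal J,\qquad\mathcal J=\omega'_\alpha(y'-\bar y')\,\chi_\alpha(\bar z-z),
\]
where $\vartheta_\tau$ and $\omega'_\alpha$ are mollifiers. The inequality in $(t,y)$ is integrated in $k$ against $\pi_{\bar t,\bar y}$, and conversely. Since $\bar z>z$ on the support, the second inequality has no boundary term. Add the two and let $\tau\to0$. Apart from the boundary term and the terms containing $\varphi_t$ or $\nabla\varphi$, we get the integral of $\varphi$ times
\begin{multline*}
Q(r,\bar r)\dv_{\bar y}\big[(\bar a-a)\mathcal J\big]+|r-\bar r|\dv_{\bar y}\big[(\bar a_0-a_0)\mathcal J\big]\\
+\sgn(r-\bar r)f(\bar r)\,(\dv\bar a-\dv a)\,\mathcal J
\end{multline*}
against $\pi_{t,y}\otimes\pi_{t,\bar y}$. Here $\bar a=a(t,\bar y)$ and $\bar a_0=a_0(t,\bar y)$. The last term vanishes as $\alpha\to0$, by continuity of translations in $L^1$. In the first two terms the kernels are bounded by $C\alpha^{-d}\mathbf 1_{|y-\bar y|\le C\alpha}$. So $\pi_{t,\bar y}$ can be replaced by $\pi_{t,y}$ up to an error $o(1)$, after which the integral in $\bar y$ is zero. The terms containing $\varphi_t$ or $\nabla\varphi$ converge to the stated volume integral.

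The boundary term pairs the fixed function $\varphi\,\av{\mathcal A_d(r,\bar r)}_+$ of $(t,y',\bar r)$, mollified in $y'$, with $\int\chi_\alpha(\bar z)\pi_{t,\bar y',\bar z}\d\bar z$. The first factor converges strongly in $L^1_{t,y'}(C[0,1])$ and the second weakly-$*$. The limit is $\int\avv{\mathcal A_d}_+\varphi$.
\end{proof}

The next lemma says that a turning surface emits no more oscillation than it absorbs.

\begin{lemma}\label{lem:jump}
Let $s\ge0$ and $\gamma>0$, and define $F^\pm$ by \eqref{eq:Fpm}. Let $\pi^\pm$ be probability measures on $[0,1]$ such that
\begin{gather}
\av{F^+}_+=\av{F^-}_-\,,\label{eq:RH}\\
\av{(J-F^-)^+}_-\le\av{(J-F^+)^+}_+\qquad\text{for all }J\in(-s,0).\label{eq:cx}
\end{gather}
Then $\mathcal Q^\pm(r,\bar r)\doteq\sgn(r-\bar r)\,(F^\pm(r)-F^\pm(\bar r))$ satisfy $\avv{\mathcal Q^+}_+\le\avv{\mathcal Q^-}_-$.
\end{lemma}

\begin{proof}
Let $r^\pm\colon(0,1)\to[0,1]$ be the nonincreasing functions with laws $\pi^\pm$, and set $G^\pm(\tau)=\int_0^\tau F^\pm(r^\pm(\tau'))\d\tau'$. Then
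\[
\avv{\mathcal Q^\pm}_\pm=2\int_0^1(1-2\tau)\,F^\pm(r^\pm(\tau))\d\tau=4\int_0^1G^\pm\d\tau-2\,G^\pm(1).
\]
By \eqref{eq:RH}, $G^+(1)=G^-(1)$. So it is enough to prove that $G^+\le G^-$. Fix $\tau$ and put $J=F^+(r^+(\tau))$. Recall that $F^+$ is concave with $F^+(0)=0$, and that $F^-\le0$.

If $J\ge0$, then $F^+\ge0$ on $[0,r^+(\tau)]$. Hence $G^+(\tau)\le G^+(1)=G^-(1)\le G^-(\tau)$.

If $J<0$, then $J\in[-s,0)$, and \eqref{eq:cx} holds at $J$ by continuity. By concavity, $F^+\ge J$ on $[0,r^+(\tau)]$ and $F^+\le J$ on $[r^+(\tau),1]$. Therefore
\[
G^+(\tau)=\tau J-\av{(J-F^+)^+}_+\le\tau J-\av{(J-F^-)^+}_-\le G^-(\tau).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:red}
Let $\kappa\colon[0,T]\to\mathcal K$ be Lipschitz in every $C^n$, and let $b=b[\kappa]$. Every Young measure on $[0,1]$ that satisfies \textup{(M1)} and \textup{(M2)} is a Dirac mass for a.e.\ $(t,x)$. If $\kappa$ does not depend on $t$, \textup{(M1)} is enough.
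\end{proposition}

\begin{proof}
We show that the distribution $\sigma\doteq\Theta_t+\dv(\avv Q\,b)$ is nonpositive on $(0,T)\times\T$.

\emph{Step 1: a global bound.} Let $\lambda$ be the measure $|D_xb(t)|\d t$. By (M1),
\[
\partial_t\av{|r-k|}+\dv\big(\av{Q(r,k)}\,b\big)\le C\lambda\qquad\text{for all }k .
\]
Double the variables with $\varphi(t,x)\,\vartheta_\tau(t-\bar t)\,\omega_\alpha(x-\bar x)$ and let $\tau\to0$. The two source terms give at most $C\int\varphi\d\lambda$ as $\alpha\to0$. The only other error is bounded by
\[
C\iiint\varphi(t,x)\,|b(t,x)-b(t,\bar x)|\,|\nabla\omega_\alpha(x-\bar x)|\d\bar x\d x\d t ,
\]
whose upper limit is again at most $C\int\varphi\d\lambda$. Thus $\sigma\le C\lambda$. In particular $\sigma$ is a Radon measure.

\emph{Step 2: simple points.} Suppose that $x\notin\Omega$, or that $x$ is simple for $\kappa(t)$. Near $(t,x)$ the field $b$ is Lipschitz in space and $\dv^sb=0$. The last assertion of Lemma~\ref{lem:half}, with $a=b$ and $a_0=0$, gives $\sigma\le0$ there.

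\emph{Step 3: double points.} In a small chart, after a rotation, $\{\Phi>0\}$ is the set $\{x_d>\xi(t,x')\}$, where $\xi$ is Lipschitz in $t$ with values in $C^2$. The change of variables $y'=x'$, $z=x_d-\xi(t,x')$ is bi-Lipschitz and preserves volume. On each side of $z=0$ it turns (M1) into \eqref{eq:loc}, with
\[
a=\big((b^\pm)',\ b_d^\pm-(b^\pm)'\cdot\nabla\xi\big),\qquad a_0=-\xi_t\,e_d .
\]
At $z=0$ we have $\mathcal A_d=\sqrt{1+|\nabla\xi|^2}\,\mathcal Q^\pm$. Choose a sequence $\alpha\to0$ along which both averages $\int\chi_\alpha(z)\,\pi_{t,y',\pm z}\d z$ converge weakly-$*$, and call the limits $\pi^\pm$. Lemma~\ref{lem:half} on the two sides gives, for $\varphi\ge0$,
\begin{equation}\label{eq:sigma}
\int\varphi\d\sigma\le\int\!\!\int_{\Sigma(t)}\big(\avv{\mathcal Q^+}_+-\avv{\mathcal Q^-}_-\big)\,\varphi\d\Hd\d t .
\end{equation}

We check the hypotheses of Lemma~\ref{lem:jump} at almost every point of the surface. Use the test functions $\varphi_0(t,y')\int_{|z|}^\infty\chi_\alpha$, with $\varphi_0\geq 0$, and let $\alpha\to0$. In the conservation law, which is contained in (M1), they give \eqref{eq:RH}. In (M2) they give, almost everywhere,
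\[
\av{I^-}_--\av{I^+}_+\ge-C\big(|s-s_0|+|\gamma-\gamma_0|\big),
\]
where
\[
I^\pm(r)\doteq\int_r^1\big(F^\pm(k)-F^\pm(r)\big)\,\psi_0(\pm1,k)\d k .
\]
This holds outside a single null set for all rational $s_0,\gamma_0$ and all $H$ in a countable dense family. At a point where $s>0$, let $(s_0,\gamma_0)\to(s,\gamma)$. Then $F_0(\pm1,\cdot)$ becomes $F^\pm$, and the substitution $J=F^\pm(k)$ gives
\[
I^\pm(r)=-\int H(J)\,(F^\pm(r)-J)^+\d J .
\]
Hence $\av{(F^--J)^+}_-\le\av{(F^+-J)^+}_+$ for all $J\in(-s,0)$. Together with \eqref{eq:RH}, this is \eqref{eq:cx}. Where $s=0$, condition \eqref{eq:cx} is empty and (M2) is not needed. Where $s<0$, we exchange $\phi_1$ and $\phi_2$. This changes the sign of $s$ and leaves the integrand in \eqref{eq:sigma} unchanged. By Lemma~\ref{lem:jump}, $\sigma\le0$ in the chart.

\emph{Step 4: conclusion.} By Steps 2 and 3, $\sigma\le0$ on an open set whose complement contains, at each time, only exceptional points. The derivative of a $BV$ function does not charge $\Hd$-negligible sets \cite[Lemma 3.76]{AFP}. By Lemma~\ref{lem:eik}(iii), $\lambda$ vanishes on this complement. Step 1 then shows that $\sigma\le0$ everywhere, so $t\mapsto\int\Theta\d x$ is essentially nonincreasing.

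Given $\alpha>0$, choose a finite smooth partition of unity $(\varphi_i)$ on $\T$ and constants $k_i\in[0,1]$ such that $\sum_i\int|\bar\rho-k_i|\varphi_i\le\alpha$. By (M1), for a.e.\ $t$,
\[
\int\Theta(t,x)\d x\le2\sum_i\int\av{|r-k_i|}\,\varphi_i\d x\le2\alpha+C_\alpha t .
\]
Letting $t\to0$ and then $\alpha\to0$, we conclude that $\Theta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}\label{sec:p1}

By Lemma~\ref{lem:limit} and Propositions~\ref{prop:mv} and \ref{prop:red}, $\pi_{t,x}=\delta_{\rho(t,x)}$ almost everywhere. Hence $\min\{\varrho,1\}\to\rho$ in $L^1((0,T)\times\T)$. Both $(\varrho-1)^+$ and $R-\varrho$ tend to zero in this space, so $R\to\rho$. The other convergences are in Lemma~\ref{lem:limit}, and (M1) is now the inequality \eqref{eq:entropy}.

If two limits $\rho_1,\rho_2$ have the same cost, then $\frac12(\delta_{\rho_1}+\delta_{\rho_2})$ satisfies (M1) and (M2), since these conditions are preserved by convex combinations. Proposition~\ref{prop:red} gives $\rho_1=\rho_2$. \qed

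\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:p2}

For independent initial positions, a computation of the variance gives
\[
\mathbb E\|R(0)-\bar\rho\|_{L^1}\le\|\omega_\delta*\bar\rho-\bar\rho\|_{L^1}+C(N\delta^d)^{-1/2}.
\]
This tends to zero, because $N\delta^d\ge\nu/\eps^2\to\infty$. Let $\alpha\in(0,1)$. By Proposition~\ref{prop:diss} and Markov's inequality, there are a number $D_\alpha$ and a sequence $a_N\to0$ such that the event
\[
\mathcal G_N\doteq\big\{\mathcal D\le D_\alpha,\ \ \|R(0)-\bar\rho\|_{L^1}\le a_N\big\}
\]
has probability at least $1-\alpha$ for large $N$. Theorem~\ref{thm:det} applies to any sequence of initial configurations chosen in the sets $\mathcal G_N$. It shows first that $\mathcal S\ne\emptyset$. It also shows that the supremum over $\mathcal G_N$ of $\inf_{\rho\in\mathcal S}\|R-\rho\|_{L^1}$ tends to zero, since otherwise some such sequence would have no limit point in $\mathcal S$. As $\alpha$ is arbitrary, the convergence in probability follows.

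If $c$ does not depend on the density, then $\kappa$ is a fixed function of $x$. For $\rho_1,\rho_2\in\mathcal S$, the measure $\frac12(\delta_{\rho_1}+\delta_{\rho_2})$ satisfies (M1). The last assertion of Proposition~\ref{prop:red} gives $\rho_1=\rho_2$. \qed

\section*{Conclusions}

The particle system \eqref{eq:ode} approximates the Hughes model \eqref{eq:model} in every dimension, for all times and all initial densities, including those with jams or vacuum. The eikonal equation in the limit is not regularized, and the turning surfaces may move at any speed relative to the crowd. The passage from smooth to discontinuous direction fields rests on Proposition~\ref{prop:red}, which does not depend on the particular scheme.

Several points are not settled here. The perception kernel $\eta$ is fixed, and the proof needs it for the semiconcavity and the local structure of $\phi$. The local cost in \eqref{eq:hughes} is therefore not covered. We have shown that a limit is determined by its cost, but not that the coupled problem has only one solution. For this reason Theorem~\ref{thm:main} asserts convergence to the set of solutions, and it gives no rate. The room has no hard walls. Finally, each particle interacts with a growing number of neighbours, and the bound on $\mathcal D$ is proved only for randomly sampled initial positions.

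\end{document}
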